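\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jump}{Jump}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
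\numberwithin{equation}{section}

\begin{document}

\title[Periodicity and equidistribution of jumping numbers]{Periodicity and equidistribution of jumping numbers of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The jumping numbers of an ideal are discrete and periodic, while those of a plurisubharmonic function need not be. We prove a converse to periodicity in every dimension. If the number of jumping numbers of a plurisubharmonic germ grows linearly, then its singularity is determined by divisors along which its Lelong numbers are bounded. For tame germs, finitely many divisors suffice. We also show that the jumping numbers of every isolated plurisubharmonic singularity are equidistributed modulo all but countably many periods. For tame isolated singularities, we count the jumping numbers in intervals of bounded length and obtain a trace formula whose frequencies are the multiples of the Lelong numbers along Rees divisors.
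\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\vp \not\equiv -\infty$ be a plurisubharmonic (\emph{psh}) function near a point $x$ of a complex manifold of dimension $n$. A number $c>0$ is a jumping number of $\vp$ at $x$ if the multiplier ideal $\JJ(c\vp)_x$ differs from $\JJ(t\vp)_x$ for every $t<c$. We write $\Jump(\vp)_x$ for the set of these numbers.

When $\vp=\log|\mfa|$ for an ideal $\mfa$, Ein, Lazarsfeld, Smith and Varolin \cite{ELSV} showed that this set is discrete and eventually periodic. It lies in finitely many progressions $\frac{1}{a}\ZZ$, where $a$ runs through the vanishing orders of $\mfa$ on a log resolution. Following the openness theorem of Guan and Zhou \cite{GZ}, Kim and Seo \cite{KS} took up the case of general psh functions, where both properties can fail. They determined the cluster points for toric functions in dimension $2$, extending an example of Guan and Li \cite{GL}, and they proved that an example of Koike \cite{Ko} has no period. These results lead to the following

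\begin{question}\label{question}
If the jumping numbers of a psh function behave as in the algebraic case, how close is its singularity to an algebraic one? If they do not, how are they distributed?
\end{question}

For a prime divisor $E$ over the germ at $x$, let $a_E=\ord_E\vp$ be the generic Lelong number of $\vp$ along $E$. We say that $\vp$ is \textbf{determined by} a set $\Sigma$ of prime divisors if every psh germ $\psi$ with $\ord_E\psi\ge a_E$ for all $E\in\Sigma$ satisfies this inequality for all $E$. The latter condition means that $\JJ(t\psi)_x\subset\JJ(t\vp)_x$ for all $t$. Adapting a term from \cite{BFJ}, we call $\vp$ \textbf{tame} if there is $C_0\ge 0$ such that
\begin{equation}\label{tame}
\ord_E \JJ(t\vp)_x\ \ge\ (t-C_0)\,a_E \quad\text{for all $E$ and all $t>0$.}
\end{equation}
This holds whenever $e^{\vp}$ is H\"older continuous.

Let $\kappa(t)$ be the number of elements of $\Jump(\vp)_x$ in $(0,t]$. If the jumping numbers are discrete and eventually periodic, or have bounded denominators, then $\kappa(t)=O(t)$. Our first result needs only this growth condition.

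\begin{theorem}\label{main}
Let $\vp$ be any psh germ with $\liminf_{t\to\infty}\kappa(t)/t<C<\infty$.

(1) The germ $\vp$ is determined by the prime divisors $E$ with $a_E\le C$.

(2) If $\vp$ is tame, it is determined by finitely many prime divisors $E_1,\dots,E_r$. In this case its multiplier ideals at $x$ are those of a Siu psh function of the graded system
$$\mfa_k=\{f : \ord_{E_i}f\ge k\,a_{E_i}\text{ for } i=1,\dots,r\}.$$
\end{theorem}

The function $a\log|z|$, for which $\kappa(t)\sim at$, shows that the bound in (1) cannot be lowered. Tameness cannot be dropped in (2), by Example~\ref{star}. In dimension $2$, a tame germ has $\kappa(t)=O(t)$ exactly when it has the multiplier ideals of a finite sum $\sum c_i\log|\mfa_i|$ (Corollary~\ref{dimtwo}).

For the second part of Question~\ref{question}, suppose that $\vp$ has an \textbf{isolated singularity}, i.e.\ it is locally bounded outside $x$ and has positive Lelong number at $x$. Put $N(t)=\dim\OO_x/\JJ(t\vp)_x$. Let $\la_1\le\la_2\le\cdots$ be the jumping numbers, repeated so that $N(t)=\#\{k:\la_k\le t\}$.

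\begin{theorem}[see Theorem~\ref{fourier} for the exceptional set]\label{equi}
For every psh function with an isolated singularity, the sequence $(\la_k)$ is equidistributed modulo $T$ for all $T>0$ outside a countable set.
\end{theorem}

Following Boucksom, Favre and Jonsson \cite{BFJ}, such a function has a multiplicity $e(\vp)$ and a Monge--Amp\`ere measure on a space of valuations. We call the divisorial atoms of this measure the \textbf{Rees divisors} of $\vp$. They are at most countable in number, and each has a mass $m_E>0$ (see \S\ref{weights}).

\begin{theorem}\label{weyl}
Let $\vp$ be tame with an isolated singularity. Let $E$ run through its Rees divisors and put $e_\infty=e(\vp)-\sum_E a_Em_E$. As $t\to\infty$, uniformly for $0\le\delta\le1$,
$$N(t+\delta)-N(t)=\frac{t^{n-1}}{(n-1)!}\Big(e_\infty\delta+\sum_E m_E\big(\lfloor (t+\delta)a_E\rfloor-\lfloor ta_E\rfloor\big)+o(1)\Big).$$
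Consequently, for every real $s\ne0$,
\begin{equation}\label{trace}
\lim_{t\to\infty}\ \frac{n!}{t^n}\sum_{\la_k\le t}e^{2\pi i s\la_k}=\sum_{E\,:\ s\in a_E\ZZ}a_E\,m_E .
\end{equation}
\end{theorem}

Thus each Rees divisor contributes a full arithmetic progression, and the remaining jumping numbers are spread uniformly. In particular, almost all jumping numbers lie in finitely many progressions if and only if $\vp$ is determined by finitely many divisors (Corollary~\ref{almostall}).

\begin{remark}
For an $\mfm$-primary ideal we have $e_\infty=0$, and Theorem~\ref{weyl} follows from Pande's formula for the multiplicities of jumping numbers \cite{P}; see \cite{AADG} for surfaces. Those proofs take place on a log resolution, which a psh function need not have. In convex geometry, Iosevich and \L aba \cite{IL} and Kolountzakis \cite{Kol} proved results analogous to the toric case of Theorem~\ref{main}, for norms with few distances. The shape of Theorem~\ref{weyl} is modeled on the work of Duistermaat and Guillemin \cite{DG}, with Rees divisors in place of closed geodesics.
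\end{remark}

\begin{remark}
The notion of a period in \cite[Definition 4.1]{KS} is weaker than the periodicity of \cite{ELSV} and does not imply $\kappa(t)=O(t)$, as $\log(|z_1|+|z_2|^{\sqrt2})$ shows. We do not classify periods in that sense, nor do we address the question on cluster points in \cite{KS}.
\end{remark}

The main idea is to perturb $t\vp$ by \emph{integral} divisors. The resulting change of colength can be computed without resolving $\vp$. An increment $\delta\vp$ is well approximated by integral divisors at the valuations whose value group is dense. Gaps between jumping numbers therefore force the Monge--Amp\`ere measure onto discrete valuations.

Section 2 sets up the valuative tools, and Section 3 contains the perturbation formulas. Theorems~\ref{equi} and~\ref{weyl} are proved in Section 4, and Theorem~\ref{main} in Section 5.

\section{Multiplier ideals and valuations}

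We refer to \cite{D}, \cite{L} for multiplier ideals and to \cite{BFJ}, \cite{JM} for valuations.

\subsection{Values of a psh function}

Write $\mfb_t=\JJ(t\vp)_x$ and $\vp_j=2^{-j}\log|\mfb_{2^j}|$. For a semivaluation $v$, put $\vp_j(v)=2^{-j}v(\mfb_{2^j})$. By subadditivity \cite{DEL}, these numbers increase to
$$\vp(v):=\lim_{t\to\infty}v(\mfb_t)/t=\sup_t v(\mfb_t)/t .$$
Demailly's approximation theorem gives $\vp(\ord_E)=a_E$ and $\mfb_t\subset\JJ(t\vp_j)_x$. H\"older's inequality gives $\JJ(t\vp_j)_x\subset\mfb_s$ for $s<t$ and $j\gg0$. Together with the openness theorem, this yields the description of \cite{BFJ}:
\begin{equation}\label{valuative}
\mfb_t=\{f:\la(f)>t\},\qquad \la(f)=\inf_E\frac{A(E)+\ord_Ef}{a_E},
\end{equation}
where $A$ is the log discrepancy. The same description holds in every localization of $\OO_x$, since the inclusions localize.

If $e^\vp$ is $\alpha$-H\"older, the mean value inequality on the ball of radius $e^{\vp(z)/\alpha}$ around $z$ gives \eqref{tame} with $C_0=n/\alpha$, as in \cite{BFJ}. Inequalities between values of ideals extend from divisorial valuations to all semivaluations. So a tame germ satisfies
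\begin{equation}\label{tame2}
v(\mfb_t)/t\le\vp(v)\le v(\mfb_t)/(t-C_0)\qquad(t>C_0),
\end{equation}
and $v\mapsto\vp(v)\in[0,\infty]$ is then continuous.

We recall three facts from \cite{JM}. The function $A$ is lower semicontinuous. We have $v(f)\le A(v)\ord_x f$. On a simple normal crossing model, $v$ has a monomial retraction $r(v)\le v$; the supremum of $A(r(v))$ over all models is $A(v)$, and $A(r(v))=A(v)$ only if $r(v)=v$.

\begin{lemma}\label{discrete}
Let $K$ be the set of $\ZZ$-valued valuations $v\ge0$ on $\OO_x$, or on $\CC[[z]]$, with $A(v)\le B$. Then $K$ is compact. Every nontrivial $v\in K$ has the form $q\ord_F$, and every $w\ne v$ in a neighborhood of $v$ in $K$ satisfies $w\ge v$ and $A(w)>A(v)$. Every Radon measure on $K$ is purely atomic.
\end{lemma}

\begin{proof}
The set $K$ is closed in a product of finite sets. The retractions of $v\in K$ have integer weights, hence integer log discrepancies. So $v$ equals one of them, and $v=q\ord_F$. Take a model on which $F$ is a smooth divisor. The function $w\mapsto w(F)$ is a difference of the values on two ideals, hence is locally constant on $K$. Thus $v$ is the retraction of every nearby $w$ with respect to $F$, which gives both inequalities. The finitely many level sets of $A$ in $K$ are therefore discrete, and the last claim follows from inner regularity.
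\end{proof}

\subsection{Weights and Monge--Amp\`ere measures}\label{weights}

Let $\OO=\CC[[z_1,\dots,z_n]]$, with maximal ideal $\mfm$. Let $\VV$ be the compact space of semivaluations on $\OO$ which are trivial on $\CC$ and have $v(\mfm)=1$. For a prime divisor $E$ over the origin, put $b_E=\ord_E\mfm$ and $v_E=\ord_E/b_E$. For a function $\Phi$ on $\VV$, put $\ord_E\Phi=b_E\Phi(v_E)$.

Let $\PP$ be the group of functions $v\mapsto v(\mfa)-v(\mfa')$, where $\mfa,\mfa'$ are $\mfm$-primary, and let $\PP_\RR$ be its real span. The group $\PP$ contains $1$, separates points, and is stable under $\min$ and $\max$. By the Stone--Weierstrass theorem its rational span is dense in $C^0(\VV)$. Hence it contains \emph{cutoff functions}: given a compact set $K$ inside an open set $U$ and $c>0$, some $y\ge0$ in $\PP$ is at least $c$ on $K$ and vanishes outside $U$. The group
$$\Gamma_v=\{y(v):y\in\PP\}$$
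is either dense in $\RR$ or equal to $\frac1b\ZZ$ for an integer $b\ge 1$. Let $\VV_\infty$ be the Borel set where it is dense.

An \emph{algebraic weight} is a positive linear combination of functions $v(\mfa)$ with $\mfa$ $\mfm$-primary. Mixed multiplicities extend to algebraic weights by multilinearity and are monotone. A \textbf{weight} is an increasing limit $\Phi$ of algebraic weights $\Phi_j$ such that $e(\Phi):=\lim e(\Phi_j)$ is finite. It is lower semicontinuous and has a positive lower bound. A psh function with an isolated singularity defines a weight, since $e(\vp_j)\le(dd^c\vp)^n(\{x\})$ by Demailly's comparison theorem.

As in \cite[\S4]{BFJ}, the \emph{Monge--Amp\`ere measure} of $\Phi$ is the positive Radon measure $\mu$ on $\VV$ such that
$$\int\Psi\,d\mu=\lim_j e(\Psi,\Phi_j,\dots,\Phi_j)$$
for all algebraic weights $\Psi$. Monotone convergence and Teissier's inequality \cite[\S1.6]{L} give
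\begin{equation}\label{teissier}
\int\Phi\,d\mu=e(\Phi),\qquad n\int(\Psi-\Phi)\,d\mu\le e(\Psi)-e(\Phi)
\end{equation}
for every weight $\Psi$. Put $m_E=\mu(\{v_E\})/b_E$. The Rees divisors are those with $m_E>0$. We also use the probability measure $\sigma=\Phi\mu/e(\Phi)$.

For a function $\Theta$ on $\VV$, define
$$\JJ(\Theta)=\big\{f\in\OO:\ \exists\,\ep>0\ \ \forall E,\ \ (1-\ep)(A(E)+\ord_Ef)\ge\ord_E\Theta\big\},$$
where $E$ runs through the prime divisors over the origin. Put $\ell(\Theta)=\dim\OO/\JJ(\Theta)$. For isolated psh singularities this agrees with \eqref{valuative}. For $\Theta\in\PP_\RR$, it is enough to test the exceptional components of a log resolution. For a weight $\Phi$, $g\in\PP_\RR$ and $t>0$ we have
\begin{equation}\label{limit}
\JJ(t\Phi+g)=\bigcup_{\ep>0}\bigcap_j\JJ((t+\ep)\Phi_j+g).
\end{equation}

\subsection{Newton--Okounkov regions}

Let $E$ be a smooth prime divisor over the origin on a smooth projective modification $\pi:Y\to\mathbf{A}^n$. A flag of smooth subvarieties starting with $E$ defines a valuation $\nu$ with values in $\ZZ^n$ and first coordinate $\ord_E$. Let $\mathcal C\subset\RR^n_{\ge0}$ be the closed convex cone spanned by the values of polynomials. Its slices $\{u_1=c\}$ are compact, because $E$ is projective.

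For an algebraic weight $\Psi$, let $\Delta(\Psi)$ be the closure of the set of points $\nu(f)/k$, where $v(f)\ge k\Psi(v)$ on $\VV$. For a weight, put $\Delta(\Phi)=\bigcap_j\Delta(\Phi_j)$. These sets are convex and stable under adding $\mathcal C$. Moreover $\Delta(t\Phi)=t\Delta(\Phi)$ and $\Delta(\Phi+\Psi)\supset\Delta(\Phi)+\Delta(\Psi)$. The minimum of $u_1$ on $\Delta(\Phi)$ is $\ord_E\Phi$. Let $F_E(\Phi)$ be the face where it is attained.

By Izumi's inequality, $\nu$ is a good valuation in the sense of Kaveh and Khovanskii \cite{KK}. Their main theorem states that for a graded system $\mathfrak c_\bullet$ of $\mfm$-primary ideals, $\lim k^{-n}\dim\OO/\mathfrak c_k$ is the volume of the complement in $\mathcal C$ of the closure of $\bigcup_k\nu(\mathfrak c_k)/k$. This limit also equals $\lim e(\mathfrak c_k)/(n!\,k^n)$ \cite[Theorem 3.8]{LM}. Hence
\begin{equation}\label{covol}
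n!\,\vol(\mathcal C\setminus\Delta(\Phi))=e(\Phi).
\end{equation}

For $dz=dz_1\wedge\dots\wedge dz_n$, put $\nu(f\,dz)=\nu(\operatorname{div}\pi^*(f\,dz))+(1,\dots,1)$. Its first coordinate is $A(E)+\ord_Ef$. The next lemma iterates the usual extension argument for adjoint bundles.

\begin{lemma}\label{lattice}
Let $\Psi$ be an algebraic weight and let $u\in\ZZ^n$ be an interior point of $\Delta(\Psi)$. Then $u=\nu(f\,dz)$ for some $f\in\JJ(\Psi)$.
\end{lemma}

\begin{proof}
We first prove a claim by induction on $d$. Let $Z$ be smooth of dimension $d$ and projective over an affine variety, with a smooth flag $Z_\bullet$. Let $L$ be a Cartier divisor and $D$ an effective $\QQ$-divisor with $L-D$ ample and $\nu(D)=u\in\ZZ_{>0}^d$. Then for small rational $\ep>0$, the sheaf $\OO_Z(K_Z+L)\otimes\JJ((1-\ep)D)$ has a section $s$ with $\nu(s)=u-(1,\dots,1)$.

The case $d=0$ is trivial. Write $D=u_1Z_1+D'$ and $L'=L-u_1Z_1$. By induction there is a section $s_1$ of $\OO_{Z_1}(K_{Z_1}+L')\otimes\JJ((1-\ep)D'|_{Z_1})$ with the required value. Nadel vanishing gives $H^1(Z,\OO_Z(K_Z+L')\otimes\JJ((1-\ep)D'))=0$. By the restriction sequence in the proof of \cite[Theorem 9.5.1]{L}, $s_1$ extends to a section of $K_Z+Z_1+L'$ lying in the adjoint ideal of $(1-\ep)D'$ along $Z_1$. That ideal is contained in $\JJ((1-\ep)(Z_1+D'))$. Multiplying by the $(u_1-1)$-th power of the equation of $Z_1$ proves the claim.

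Now let $H$ be an effective divisor on $Y$ with $-H$ ample. For small rational $\eta>0$, the point $u-\eta\nu(H)$ is a rational interior point of $\Delta((1+\eta)\Psi)$. The points $\nu(g)/k$ defining this region are dense in it and stable under rational convex combinations. So $u-\eta\nu(H)=\nu(g)/k$ for a polynomial $g$ with $v(g)\ge k(1+\eta)\Psi(v)$ on $\VV$. Apply the claim to $Z=Y$, $L=0$ and $D=\eta H+\frac1k\operatorname{div}\pi^*g$. The section obtained is $\pi^*(f\,dz)$ with $f\in\JJ(\Psi)$.
\end{proof}

We deduce a local form of the volume formula of Darvas and Xia \cite{DX}.

\begin{corollary}\label{volume}
Every weight satisfies $\ell(\Phi)\le e(\Phi)/n!$, and $\ell(t\Phi)\sim e(\Phi)t^n/n!$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Use a linear flag on the blow-up of the origin. After a unimodular change of coordinates, $\mathcal C$ is the positive orthant and $\nu(f\,dz)$ is the initial exponent of $f$ plus $(1,\dots,1)$. By Lemma~\ref{lattice}, $\ell(\Phi_j)$ is at most the number of $u\in\ZZ_{>0}^n$ outside the interior of $\Delta(\Phi_j)$. The corresponding cubes $u-(0,1)^n$ are disjoint and miss $\Delta(\Phi_j)$. The upper bound now follows from \eqref{covol} and \eqref{limit}.

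For the lower bound, fix $j$. A log resolution gives a constant $c$ such that $v(f)\ge(t-c)\Phi_j(v)$ for all $f\in\JJ(t\Phi_j)$. Hence $\liminf n!\,\ell(t\Phi)/t^n\ge e(\Phi_j)$.
\end{proof}

In particular, the intersections and unions in \eqref{limit} are stationary. Also $\ell(c\Phi)=0$ for small $c>0$, so $A\ge c\Phi$ at divisorial valuations.

\begin{lemma}\label{face}
Let $\Phi$ be a weight with measure $\mu$.

(1) If a weight $\Psi\le\Phi$ equals $\Phi$ $\mu$-almost everywhere, then $\ord_E\Psi=\ord_E\Phi$ for all $E$.

(2) We have $(n-1)!\,\vol_{n-1}F_E(\Phi)\ge m_E$.
\end{lemma}

\begin{proof}
(1) By \eqref{teissier} and monotonicity, $e(\Psi)=e(\Phi)$. So the closed convex sets $\Delta(\Psi)\supset\Delta(\Phi)$ have the same finite covolume and must coincide. Take the minimum of $u_1$.

(2) Put $a=\ord_E\Phi$ and
$$\mathfrak c_k=\{f: v(f)\ge k\Phi_j(v)\text{ on }\VV,\ \ord_Ef\ge k(a+\ep)\}.$$
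The region of this graded system is $\Delta(\Phi_j)\cap\{u_1\ge a+\ep\}$. Applying \eqref{teissier} to $\Psi(v)=v(\mathfrak c_k)/k$ gives
$$e(\mathfrak c_k)/k^n-e(\Phi)\ \ge\ n\ep\, m_E-n\int(\Phi-\Phi_j)\,d\mu .$$
Letting $k\to\infty$ and then $j\to\infty$, we get $n!\vol(\Delta(\Phi)\cap\{u_1<a+\ep\})\ge n\ep\, m_E$. Divide by $\ep$ and let $\ep\to0$. The volumes of the slices of a compact set are upper semicontinuous, which gives (2).
\end{proof}

\section{Variation of colengths}

Fix a weight $\Phi$ with measure $\mu$. Put $N(t)=\ell(t\Phi)$ and $\tau(t)=t^{n-1}/(n-1)!$.

\subsection{Integral perturbations}

\begin{proposition}\label{increment}
Let $y\in\PP$ and $B>0$. As $t\to\infty$, uniformly for $g\in\PP_\RR$ with $|g|\le B$,
$$\ell(t\Phi+g+y)-\ell(t\Phi+g)=\tau(t)\Big(\int y\,d\mu+o(1)\Big).$$
\end{proposition}

\begin{proof}
Taking differences, we may assume $y(v)=v(\mfa)$. Put $D(\Theta)=\ell(\Theta+y)-\ell(\Theta)$. Let $\Theta\in\PP_\RR$. A general $h\in\mfa$ has the same order as $\mfa$ along every exceptional component of a fixed log resolution. Therefore $(\JJ(\Theta+y):h)=\JJ(\Theta)$, and
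$$D(\Theta)=\dim\OO/\big(\JJ(\Theta+y)+(h)\big).$$
It follows that $D$ is nondecreasing on $\PP_\RR$.

Choose $L$ with $y\le L\Phi_1$ and fix a small $\ep>0$. For large $t$, all $j$ and all integers $0\le i\le\ep t+1$, we have
$$(1-2L\ep)t\Phi_j+iy\ \le\ t\Phi_j+g\ \le\ (1+\ep)t\Phi_j+iy .$$
By \eqref{limit}, the resulting inequalities for $D$ also hold with $\Phi$ in place of $\Phi_j$. Sum them over $i$. With $c_+=1+\ep$ and $c_-=1-2L\ep$, we obtain
$$\frac{\ell(t(c_-\Phi+\ep y))-\ell(tc_-\Phi)}{\lceil\ep t\rceil}\le D(t\Phi+g)\le\frac{\ell(t(c_+\Phi+\ep y))-\ell(tc_+\Phi)}{\lfloor\ep t\rfloor}.$$
Multilinearity gives $e(c_\pm\Phi+\ep y)-e(c_\pm\Phi)=n\ep\int y\,d\mu+O(\ep^2)$. Apply Corollary~\ref{volume} and let $\ep\to0$.
\end{proof}

For a lower semicontinuous function $w\ge0$ on $\VV$, define its \emph{round-down}
$$w^\flat=\sup\{y\in\PP:0\le y\le w\}.$$

\begin{lemma}\label{round}
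The integral $\int w^\flat d\mu$ is the supremum of $\int y\,d\mu$ over $y\in\PP$ with $0\le y\le w$. If $\gamma\in\Gamma_v$ and $\gamma<w(v)$, then $w^\flat(v)\ge\gamma$. In particular $w^\flat=w$ on $\VV_\infty$.
\end{lemma}

\begin{proof}
The first claim holds because these $y$ form a directed family of continuous functions and $\mu$ is Radon. For the second, we may assume $\gamma>0$. Choose $y_0\in\PP$ with $y_0(v)=\gamma$. Choose a cutoff function $y_1$ with $y_1(v)\ge\gamma$ which vanishes outside the open set $\{y_0<w\}$. Then take $y=\max(0,\min(y_0,y_1))$.
\end{proof}

\begin{lemma}\label{support}
Suppose that $\Phi$ is bounded and $U\subset\VV$ is open. Assume that $A(v)+v(f)\ge t\Phi(v)+2$ for all large $t$, all $f\in\JJ(t\Phi)$ and all divisorial $v\in U$. Then $\mu(U)=0$.
\end{lemma}

\begin{proof}
If $y\in\PP$ and $0\le y\le\frac32\mathbf 1_U$, then $\JJ(t\Phi+y)=\JJ(t\Phi)$ for large $t$. So $\int y\,d\mu=0$ by Proposition~\ref{increment}. Apply Lemma~\ref{round} with $\gamma=1$.
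\end{proof}

\subsection{Real perturbations on average}

For a bounded Borel function $g$ on $\VV$, put
$$\la_g(f)=\inf_{v\text{ divisorial}}\Big(\frac{A(v)+v(f)}{\Phi(v)}-g(v)\Big),\qquad H_T(g)=\int_{-\infty}^T\ell((t+g)\Phi)\,dt .$$
Then $\JJ((t+g)\Phi)=\{\la_g>t\}$, and $\la_g(f)$ is concave in $g$.

Any two of the filtrations $\la_g$ have a common \emph{adapted basis} $(f_k)$. This is a topological basis of $\OO$ such that each ideal of either filtration is the closed span of the $f_k$ it contains. It is obtained by lifting bases of the bigraded pieces. For every $g$ we have
$$H_T(g)\le\sum_k(T-\la_g(f_k))_+,$$
with equality if the basis is adapted to $\la_g$. Using a basis adapted to both ends of a segment, we see that $H_T$ is convex. It is also nondecreasing.

Call $g$ \emph{regular} if for every real $c$,
\begin{equation}\label{regular}
\lim_{T\to\infty}\frac{H_T(cg)-H_T(0)}{N(T)}=c\int g\,d\sigma .
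\end{equation}
The following statement is an analogue of Szeg\H o's limit theorem.

\begin{proposition}\label{szego}
Regular functions form a vector space. It contains the constants, $w/\Phi$ for every continuous $w$, and $(y/\Phi-c)_+$ for every $y\in\PP$ and $c\in\RR$.
\end{proposition}

\begin{proof}
By convexity, $g$ is regular as soon as the upper limit in \eqref{regular} is at most $c\int g\,d\sigma$ for all integers $c$. Convexity also shows that sums of regular functions are regular. Constants are regular by Corollary~\ref{volume}, and $y/\Phi$ is regular by Proposition~\ref{increment}.

By monotonicity, $g$ is regular if it lies between regular functions whose integrals are arbitrarily close. This applies to $w/\Phi$ by uniform approximation. It then applies to $(y/\Phi-c)_+$, because
$$\big|(y/\Phi-c)_+-(y-c\Phi_j)_+/\Phi\big|\le|c|\,(1-\Phi_j/\Phi)$$
and $\int(1-\Phi_j/\Phi)\,d\sigma\to0$.
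\end{proof}

\section{Distribution of jumping numbers}

We keep the notation of Section 3. Let $\la_1\le\la_2\le\cdots$ be the jumps of $N$, with multiplicities.

\subsection{Equidistribution}

For $s\ne0$, let
$$\VV_s=\{v:\ \Gamma_v=\tfrac1b\ZZ\text{ for some }b,\ \ \Phi(v)<\infty,\ \ s\in b\,\Phi(v)\ZZ\}.$$

\begin{theorem}\label{fourier}
For every weight $\Phi$ and every $s\neq0$,
$$\limsup_{T\to\infty}\Big|\frac1{N(T)}\sum_{\la_k\le T}e^{2\pi is\la_k}\Big|\le\sigma(\VV_s).$$
\end{theorem}

\begin{proof}
Fix $y\in\PP$ and an integer $M\ge1$, and put $g=y/\Phi$. Take a basis $(f_k)$ adapted to $\la_0$ and $\la_{Mg}$, and write
$$\la_0(f_k)=\la_k,\qquad\la_{Mg}(f_k)=\la_k-M\xi_k .$$
Then $|\xi_k|\le\sup|g|$. We will use repeatedly that $N(T+c)-N(T)=o(T^n)$ for fixed $c$.

\emph{Step 1.} The same basis is adapted to $\la_{M(g-c)_+}=\min(\la_0,\la_{Mg}+Mc)$, whose value at $f_k$ is $\la_k-M(\xi_k-c)_+$. By Proposition~\ref{szego},
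$$\frac1{N(T)}\sum_{\la_k\le T}(\xi_k-c)_+\longrightarrow\int(g-c)_+\,d\sigma\qquad(c\in\RR).$$
Hence the numbers $\xi_k$ have limiting distribution $g_*\sigma$.

\emph{Step 2.} For $1\le m\le M$, put $N_m(t)=\#\{k:\la_k-m\xi_k\le t\}$. Concavity gives $\la_{mg}(f_k)\ge\la_k-m\xi_k$, so $N_m(t)\ge\ell(t\Phi+my)$. By Step 1 and the regularity of $g$, both sides have integral $H_T(0)+mN(T)\int g\,d\sigma+o(T^n)$ over $(-\infty,T]$. Proposition~\ref{increment} therefore gives
$$\int_0^T\Big|N_m(t)-N(t)-m\,\tau(t)\int y\,d\mu\Big|\,dt=o(T^n).$$
Since $\int_0^Te^{2\pi ist}\tau(t)\,dt=O(T^{n-1})$, integration by parts yields
$$\sum_{\la_k\le T}e^{2\pi is(\la_k-m\xi_k)}=\sum_{\la_k\le T}e^{2\pi is\la_k}+o(T^n).$$
Average over $m$ and use Step 1. The upper limit in the theorem is at most
$$\int\Big|\frac1M\sum_{m=1}^Me^{-2\pi ismg}\Big|\,d\sigma .$$
As $M\to\infty$, this tends to $\sigma(\{sy/\Phi\in\ZZ\})$.

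\emph{Step 3.} It remains to choose $y$. If $v\notin\VV_s$ and $\Phi(v)<\infty$, then $sy(v)/\Phi(v)\notin\ZZ$ for some $y\in\PP$. By Lusin's theorem, $\Phi$ is finite and continuous on a compact subset of $\VV\setminus\VV_s$ of almost full measure in it. A finite covering argument then gives disjoint compact sets $K_1,\dots,K_r$ of total $\sigma$-measure at least $1-\sigma(\VV_s)-\ep$, and $y_i\in\PP$ with $sy_i/\Phi\notin\ZZ$ on $K_i$. Choose cutoff functions $\chi_i$ with disjoint supports and $\chi_i\ge\sup|y_i|$ on $K_i$. The function $y=\sum_i\max(-\chi_i,\min(y_i,\chi_i))$ equals $y_i$ on $K_i$. Thus $\sigma(\{sy/\Phi\in\ZZ\})\le\sigma(\VV_s)+\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi}]
If $\sigma(\VV_s)>0$, then $s$ is an integer multiple of an atom of the distribution of $b\,\vp(v)$ on $\VV\setminus\VV_\infty$. This happens for only countably many $s$. Apply Weyl's criterion with $s=k/T$, $k\in\ZZ\setminus\{0\}$.
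\end{proof}

\subsection{The contribution of Rees divisors}

Let $F_E(\Phi)^\circ$ denote the interior of $F_E(\Phi)$ in the hyperplane $u_1=\ord_E\Phi$.

\begin{lemma}\label{atoms}
Let $S$ be a finite set of prime divisors over the origin with $\ord_E\Phi\in\ZZ$ for $E\in S$, and let $\ep>0$. Then $\JJ((1-3\ep)\Phi)$ contains a subspace of dimension $\sum_{E\in S}\#(\ZZ^n\cap F_E(\Phi)^\circ)$ in which every nonzero $f$ satisfies $A(E)+\ord_Ef=\ord_E\Phi$ for some $E\in S$. In particular, this subspace meets $\JJ(\Phi)$ only in $0$.
\end{lemma}

\begin{proof}
The valuations $\ord_E/\ord_E\Phi$ are distinct. So a suitable product $\mathfrak h$ of $\mfm$-primary ideals has pairwise distinct values $\theta_E=\ord_E\mathfrak h/\ord_E\Phi$ for $E\in S$. Put $h(v)=v(\mathfrak h)$.

Let $E\in S$ and $u\in\ZZ^n\cap F_E(\Phi)^\circ$. The faces $F_E(h/\theta_E)$ and $F_E(\Phi)$ lie in the same hyperplane. After decreasing $\ep$, we thus have $u\in(1-\ep)F_E(\Phi)^\circ+\ep F_E(h/\theta_E)$. For every $j$ and every $0<\eta<1$, it follows that $u$ is an interior point of $\Delta(\Psi)$, where
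$$\Psi=(1-\eta)\big((1-\ep)\Phi_j+\ep h/\theta_E\big).$$
Lemma~\ref{lattice} gives $f_{E,u}\in\JJ(\Psi)$ with $\nu(f_{E,u}\,dz)=u$. For $\eta$ small and $j$ large, we have $f_{E,u}\in\JJ((1-3\ep)\Phi)$ and
$$A(E')+\ord_{E'}f_{E,u}>\ord_{E'}\Phi\qquad\text{whenever }E'\in S,\ \theta_{E'}>\theta_E .$$

In a nontrivial linear combination $f$ of these functions, take the $E$ with the largest $\theta_E$ that occurs. The terms belonging to $E$ have distinct values of $\nu$ with the same first coordinate, and the other terms vanish to higher order along $E$. Hence $A(E)+\ord_Ef=\ord_E\Phi$.
\end{proof}

Write $a_E=\ord_E\Phi$ and
$$G(t)=t\int_{\VV_\infty}\Phi\,d\mu+\sum_Em_E\lfloor ta_E\rfloor .$$

\begin{theorem}\label{window}
For every weight $\Phi$, uniformly for $0\le\delta\le1$,
$$N(t+\delta)-N(t)\ge\tau(t)\big(G(t+\delta)-G(t)+o(1)\big).$$
Equality holds if $\Phi$ is finite and continuous and $\mu$ is carried by the union of $\VV_\infty$ and the Rees divisors.
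\end{theorem}

\begin{proof}
Put $\Theta_s=(t+s)\Phi$ for $0\le s\le1$. Under the additional assumptions, fix an integer $p>\max\Phi$ and continue this path by
$$\Theta_s=(t+1)\Phi+(s-1)(p-\Phi)\qquad(1\le s\le2).$$
Every $\Theta_s$ is a weight $t'\Phi+c$, with $t\le t'\le t+1$ and $c\ge0$ bounded. On each piece of the path, the velocity $w$, which is $\Phi$ or $p-\Phi$, is positive and lower semicontinuous. Put
$$M(s)=\int_{\VV_\infty}(\Theta_s-\Theta_0)\,d\mu+\sum_Em_E\big(\lfloor\ord_E\Theta_s\rfloor-\lfloor\ord_E\Theta_0\rfloor\big).$$
We claim that, uniformly for $s\le s'$,
\begin{equation}\label{path}
\ell(\Theta_{s'})-\ell(\Theta_s)\ge\tau(t)\big(M(s')-M(s)+o(1)\big).
\end{equation}

Fix $\ep>0$. Both $\sum m_Ea_E$ and $\sum m_Eb_E$ converge. So we may restrict the sum in $M$ to a finite set $S$ of Rees divisors, with an error less than $\ep$ independently of $t$. Call $s_0$ \emph{resonant} if $\ord_E\Theta_{s_0}\in\ZZ$ for some $E\in S$. The number of resonant parameters is bounded independently of $t$.

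For $s<s_0$ we have $\Theta_s\le(1-\eta)\Theta_{s_0}$ for some $\eta>0$. Also $F_E(\Theta_{s_0})$ contains a translate of $tF_E(\Phi)$. By Lemmas~\ref{atoms} and~\ref{face}(2), the nondecreasing function $\ell(\Theta_s)$ has a jump from the left at a resonant $s_0$ of size at least
$$\tau(t)\Big(\sum_{E\in S,\ \ord_E\Theta_{s_0}\in\ZZ}m_E+o(1)\Big).$$

Next, cut the parameter interval into subintervals of length $1/q$. For each of the two velocities, Lemma~\ref{round} gives $y\in\PP$ with $0\le y\le w/q$ and $q\int y\,d\mu\ge\int_{\VV_\infty}w\,d\mu-\ep$. By Proposition~\ref{increment}, $\ell(\Theta_s)$ increases by at least $\tau(t)(\int y\,d\mu+o(1))$ on each subinterval. Add the resonant jumps in $(s,s']$ and the increases on those subintervals of $[s,s']$ which contain no resonant parameter. The omitted part of $[s,s']$ has length $O(1/q)$. Taking $q$ large and $\ep$ small proves \eqref{path}.

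Since $M(\delta)=G(t+\delta)-G(t)$, the first assertion follows. Under the additional assumptions, $\Theta_2=t\Phi+p$ and $M(2)=p\,\mu(\VV)$. So Proposition~\ref{increment} gives equality in \eqref{path} for the interval $[0,2]$. Subtracting \eqref{path} for $[\delta,2]$ gives the upper bound.
\end{proof}

Thus for every isolated psh singularity, the gaps between consecutive jumping numbers tend to $0$ if $\mu(\VV_\infty)>0$. Likewise, for every Rees divisor $E$, all large elements of $\frac1{a_E}\ZZ$ are jumping numbers.

\begin{proof}[Proof of Theorem~\ref{weyl}]
By \eqref{tame2}, the weight $\vp$ is finite and continuous. Lemma~\ref{support} applies to $U=\{A>C_0\vp+2\}$, so
\begin{equation}\label{boundA}
A\le C_0\vp+2\quad\mu\text{-almost everywhere.}
\end{equation}
By Lemma~\ref{discrete}, the restriction of $\mu$ to $\VV\setminus\VV_\infty$ is carried by the Rees divisors. Hence $e_\infty=\int_{\VV_\infty}\vp\,d\mu$ by \eqref{teissier}, and Theorem~\ref{window} gives the first formula.

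Integration by parts on unit intervals now gives
$$\int_{(k,k+1]}e^{2\pi ist}\,dN(t)=\tau(k)\Big(\int_{(k,k+1]}e^{2\pi ist}\,dG(t)+o(1)\Big).$$
For $s\ne0$, the mean of $e^{2\pi ist}$ with respect to Lebesgue measure is $0$. Its mean per unit length with respect to the counting measure of $\frac1{a_E}\ZZ$ is $a_E$ if $s\in a_E\ZZ$, and $0$ otherwise. Summing over $k$ and using $\sum a_Em_E<\infty$ gives \eqref{trace}.
\end{proof}

\section{A converse to periodicity}

In this section $\vp$ is an arbitrary psh germ at $x$.

\subsection{Localization and truncation}

Let $\mfp\subset\OO_x$ be a prime ideal containing some $\mfb_t$, and let $R=(\OO_x)_\mfp$. The completion of $R$ is a power series ring over its residue field $k$. Put $\OO=\bar k[[z]]$. As an abstract field, $\bar k$ is isomorphic to $\CC$. So the preceding results on weights apply to $\OO$, with the height of $\mfp$ in place of $n$.

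The map $R\to\OO$ is regular, hence commutes with the formation of multiplier ideals of ideals. Prime divisors over the closed point of $\OO$ restrict to prime divisors over the germ with center $\mfp$. All such divisors arise in this way, and log discrepancies are preserved; see \cite{JM}.

For an integer $p\ge1$, put $\vp^p=\min(\vp,p)$ on $\VV$. This is a weight, being the increasing limit of
$$\vp_j^p(v)=\min(\vp_j(v),p)=2^{-j}\,v\big(\mfb_{2^j}+\mfp^{p2^j}\big).$$
Let $\mu^p$ be its Monge--Amp\`ere measure. We compare $\vp^p$ with $\vp$ through a form of the summation theorem of Musta\c t\u a \cite{M}; compare also \cite{JoM}.

\begin{lemma}\label{split}
For $0<\eta<t$ we have $\JJ(t\vp^p)\subset\mfb_{t-\eta}\OO+\JJ((t-\eta)\vp^p+\eta p)$.
\end{lemma}

\begin{proof}
Choose $t'>t$ with $\JJ(t\vp^p)=\JJ(t'\vp^p)$, and put $\theta=\eta/t$. Take a log resolution $\pi$ near $x$ of $\mfb_{2^j}$, $\mfp$ and $\mfb_{2^j}+\mfp^{p2^j}$. Let $D_1$ and $D_2$ be the divisors of $t'\vp_j$ and $t'p\log|\mfp|$, and let $D=\min(D_1,D_2)$. Then $D_1-D$ and $D_2-D$ have disjoint supports. Put
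$$P=\theta D+(1-\theta)D_1,\quad Q=(1-\theta)D+\theta D_2,\quad W=(1-\theta)D_1+\theta D_2 .$$
Write $\mathcal L_Z$ for the line bundle $K_\pi-\lfloor Z\rfloor$. Disjointness of the supports gives an exact sequence
$$0\to\mathcal L_W\to\mathcal L_P\oplus\mathcal L_Q\to\mathcal L_D\to0 .$$
Local vanishing gives $R^1\pi_*\mathcal L_W=0$, so $\pi_*\mathcal L_D=\pi_*\mathcal L_P+\pi_*\mathcal L_Q$.

Extend these ideals to $\OO$. The left side contains $\JJ(t\vp^p)$. Since $P\ge(1-\theta)D_1$ and $(1-\theta)t'>t-\eta$, the first summand lies in $\mfb_{t-\eta}\OO$ for large $j$. The second summand is $\JJ\big(\frac{t'}t((t-\eta)\vp_j^p+\eta p)\big)$, which lies in $\JJ((t-\eta)\vp^p+\eta p)$ for large $j$.
\end{proof}

\begin{proposition}\label{gaps}
Assume $\liminf\kappa(t)/t<C$. For all large $p$, $\mu^p$-almost every $v$ with $\vp(v)\le p/2$ has $\Gamma_v=\frac1b\ZZ$ with $b\,\vp(v)\le C$.
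\end{proposition}

\begin{proof}
Put $\delta=1/C$ and choose $\eta>0$ with $(\delta+\eta)\liminf\kappa(t)/t<1$. Let $I$ be the set of $t>\eta$ such that $(t-\eta,t+\delta]$ contains no jumping number. There is $c>0$ such that $I\cap[0,T]$ has length at least $cT$ for arbitrarily large $T$.

Take $p>2/\eta$ and write $\Phi=\vp^p$, $\Phi_j=\vp^p_j$. Put
$$w_j=\min\big(\delta\Phi_j,\ \eta(p-\Phi_j)\big),\qquad g=\eta(1-\Phi_j/\Phi),$$
so that $(t-g)\Phi=(t-\eta)\Phi+\eta\Phi_j$. Let $y\in\PP$ with $0\le y\le w_j$.

For $t\in I$ we have $\mfb_{t-\eta}\OO=\mfb_{t+\delta}\OO\subset\JJ((t+\delta)\Phi)$. Hence both summands in Lemma~\ref{split} lie in $\JJ((t-g)\Phi+y)$. By Proposition~\ref{increment},
$$\ell(t\Phi)-\ell((t-g)\Phi)\ge\tau(t)\Big(\int y\,d\mu^p+o(1)\Big)\qquad(t\in I).$$
The left side is nonnegative for all $t$, and $g$ is regular by Proposition~\ref{szego}. Integrating up to $T$ and then taking the supremum over $y$, we get
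$$c^{\,\dim\OO}\int w_j^\flat\,d\mu^p\le\eta\int(\Phi-\Phi_j)\,d\mu^p\longrightarrow0\qquad(j\to\infty).$$

Suppose that $\vp(v)\le p/2$ and that some $\gamma\in\Gamma_v$ satisfies $0<\gamma<\delta\vp(v)$. Since $1\in\Gamma_v$, we may take $\gamma\le1<\eta p/2$. Then $w_j^\flat(v)\ge\gamma$ for large $j$, by Lemma~\ref{round}. By Fatou's lemma such $v$ form a null set, which is the assertion.
\end{proof}

The next step uses the growth of $\kappa$ a second time, in the way that jumping lengths are used for uniform Artin--Rees numbers in \cite{ELSV}.

\begin{proposition}\label{determine}
Assume $\liminf\kappa(t)/t<C$, and let $\psi$ be a psh germ. Suppose that for every $\mfp$ as above and all large $p$, we have $\psi(v)\ge\vp(v)$ for $\mu^p$-almost every $v$ with $\vp(v)\le p/2$. Then $\ord_E\psi\ge a_E$ for all $E$.
\end{proposition}

\begin{proof}
We use induction on the height of the center $\mfp$ of $E$. If $\mfp$ contains no $\mfb_t$, then $a_E=0$ and there is nothing to prove. Otherwise, let $f\in\JJ(t\psi)_xR$. By the induction hypothesis and \eqref{valuative}, $f$ lies in $\mfb_t$ after localizing at any smaller prime. So $\mfp^kf\subset\mfb_tR$ for some $k\ge1$.

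Compute $\la$ in $R$, and suppose that $c=\la(f)\le t$. Then $c\in\Jump(\vp)_x$. For some $c'>t$ and all divisorial valuations $v$ of $R$,
$$A(v)+v(f)\ge c\,\vp(v),\qquad A(v)+v(f)+k\,v(\mfp)\ge c'\vp(v).$$
A convex combination shows that $\la(hf)>c$ for every $h\in\mfp$. Each multiplication by an element of $\mfp$ thus moves $\la$ past a jumping number, until it exceeds $t$. Therefore
$$\mfp^{\kappa(t)}\JJ(t\psi)_xR\subset\mfb_tR .$$
Evaluate at $v\in\VV$, divide by $t$ and pass to the limit along a suitable sequence. We get $\psi\ge\vp-C$ on $\VV$.

Let $p>2C$ and let $0<\rho<1-2C/p$ be rational. We have shown that $\psi\ge\rho\vp^p$ wherever $\vp>p/2$. By assumption the same holds $\mu^p$-almost everywhere on the rest of $\VV$. Lemma~\ref{face}(1), applied to the weight $\min(\psi/\rho,\vp^p)$, gives $\ord_E\psi\ge\rho\ord_E\vp^p$. Let $p\to\infty$ and $\rho\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
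Suppose that $\ord_E\psi\ge a_E$ whenever $a_E\le C$. By Propositions~\ref{gaps} and~\ref{determine}, it is enough to prove $\psi(v)\ge\vp^p(v)$ when $\Gamma_v=\frac1b\ZZ$ and $b\,\vp(v)\le C$.

Let $w\le v$ be the retraction of $v$ on a projective log resolution of $\mfm$ and of the ideal defining $\vp_j^p$, chosen to be an isomorphism outside the origin. Then $\vp_j^p(w)=\vp_j^p(v)$. The weights of the monomial valuation $w$ lie in $\Gamma_v$, so $bw=q\ord_E$ with $q$ a positive integer. Hence $a_E\le b\,\vp(w)\le b\,\vp(v)\le C$, and
$$\psi(v)\ge\psi(w)\ge\vp(w)\ge\vp_j^p(v).$$
Let $j\to\infty$.
\end{proof}

\subsection{Finiteness in the tame case}

\begin{lemma}\label{finite}
Let $\vp$ be determined by a set $\Sigma$ on which $A(E)$ is bounded and $a_E\ge\alpha>0$. Suppose that there is a set $\Lambda\subset\RR_+$ with $\liminf\#(\Lambda\cap[0,t])/t<\infty$ which contains each progression $\frac1{a_E}\ZZ_{>0}$, $E\in\Sigma$, up to a subset of density zero. Then $\vp$ is determined by finitely many prime divisors.
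\end{lemma}

\begin{proof}
The progression $\frac1a\ZZ$ has density $a$, so the $a_E$ are bounded. For $a\ne a'$, the set $\frac1a\ZZ\cap\frac1{a'}\ZZ$ has density at most $|a-a'|$. If the $a_E$ took infinitely many values, we could choose $M$ of them arbitrarily close together, and $\Lambda$ would have lower density at least $M\alpha-1$. As $M$ is arbitrary, there are only finitely many values.

View $\Sigma$ as a subset of the compact set $K$ of Lemma~\ref{discrete}. The function $\vp$ is continuous on $K$, since $v(\mfb_t)\le t\vp(v)\le v(\mfb_t)+A(v)$. So it is positive and locally constant on the closure $\overline\Sigma$. By Lemma~\ref{discrete}, each $v\in\overline\Sigma$ is divisorial and has a neighborhood in $\overline\Sigma$ whose points $w$ satisfy $w\ge v$ and $\vp(w)=\vp(v)$. On this neighborhood, $\psi(v)\ge\vp(v)$ implies $\psi(w)\ge\vp(w)$. Take a finite subcover.
\end{proof}

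\begin{proof}[Proof of Theorem~\ref{main} (2)]
Put $C_1=C_0+1$. By \eqref{tame2}, a prime $\mfp$ containing some $\mfb_t$ contains $\mfb_{C_1}$. Hence $\vp\ge1/C_1$ on the corresponding space $\VV$. Let $\Sigma$ consist of the divisors over the germ which come from Rees divisors of some $\vp^p$ and satisfy $\vp(v_E)\le p/2$. Here $\mfp$ is arbitrary, and $p>4$ is large enough for Proposition~\ref{gaps}.

\emph{Step 1: $\Sigma$ determines $\vp$.} The set
$$U=\{A>C_1\vp+2,\ \vp<p-2\}$$
is open. By Lemma~\ref{split} with $\eta=1$ and by \eqref{tame2}, it satisfies the assumption of Lemma~\ref{support} for $\vp^p$. Thus $A\le3C_1\vp$ almost everywhere on $\{\vp\le p/2\}$. By Proposition~\ref{gaps} and Lemma~\ref{discrete}, the restriction of $\mu^p$ to this set is carried by $\Sigma$. Proposition~\ref{determine} shows that $\Sigma$ determines $\vp$. Moreover $1/C_1\le a_E\le C$ and $A(E)\le3C_1C$ for $E\in\Sigma$.

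\emph{Step 2: for $E\in\Sigma$, every large $t\in\frac1{a_E}\ZZ$ is a jumping number of $\vp$.} By Lemmas~\ref{face}(2) and~\ref{atoms}, for every $\ep>0$ there is $f\in\JJ((t-\ep)\vp^p)$ with $A(E)+\ord_Ef=ta_E$. If $t$ is not a jumping number, then $\mfb_{t-3\ep}=\mfb_t$ for small $\ep$, and Lemma~\ref{split} gives
$$f\in\mfb_t\OO+\JJ((t-3\ep)\vp^p+2\ep p).$$
Since $p\ge2\vp(v_E)$, every element $h$ of either summand has $A(E)+\ord_Eh>ta_E$. This is a contradiction.

\emph{Step 3.} Lemma~\ref{finite}, with $\Lambda=\Jump(\vp)_x$, gives divisors $E_1,\dots,E_r$ which determine $\vp$. Define $\mfa_k$ as in the statement. Applying the definition to $\psi=\frac1k\log|\mfa_k|$ gives $\ord_E\mfa_k\ge ka_E$ for all $E$. On the other hand, \eqref{tame} gives $\mfb_{k+C_0}\subset\mfa_k$, so $\ord_E\mfa_k\le(k+C_0)a_E$. Thus $\ord_E\mfa_\bullet=a_E$ for all $E$. By \eqref{valuative} and its counterpart for graded systems \cite{JM}, we have $\JJ(t\cdot\mfa_\bullet)_x=\mfb_t$ for all $t$. By Boucksom's theorem \cite[Theorem 2.2]{KS}, these are the multiplier ideals of any Siu psh function $\log\sum_k\ep_k|\mfa_k|^{1/k}$.
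\end{proof}

\begin{corollary}\label{dimtwo}
Let $n=2$ and let $\vp$ be tame. Then $\kappa(t)=O(t)$ if and only if $\vp$ has the same multiplier ideals at $x$ as a finite sum $\sum c_i\log|\mfa_i|$ with real $c_i\ge0$.
\end{corollary}

\begin{proof}
For such a sum, a log resolution gives $\kappa(t)=O(t)$. Conversely, take a composition of point blow-ups on which the divisors of Theorem~\ref{main}(2) appear. Let $D=\sum a_EE$ be the divisorial part of $\vp$ on this model. It is a finite sum by tameness. It is the limit of $1/t$ times the divisorial part of the pull-back of $\mfb_t$, so $D\cdot E\le0$ for every exceptional curve $E$. By Zariski's theory of complete ideals, $D$ is a nonnegative combination of total transforms of curves and divisors of simple complete ideals. The corresponding sum $\psi$ satisfies $\ord_E\psi\le a_E$ for all $E$, with equality for the divisors of this model. These divisors determine $\vp$, so equality holds for all $E$.
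\end{proof}

In every dimension, the converse holds after discarding a set of jumping numbers of density zero.

\begin{corollary}\label{almostall}
Let $\vp$ be tame with an isolated singularity. The following are equivalent.

(1) All but $o(t^n)$ of the $\la_k\le t$ lie in a fixed finite union of arithmetic progressions.

(2) The germ $\vp$ is determined by finitely many prime divisors.
\end{corollary}

\begin{proof}
By Theorem~\ref{weyl}, a number $t$ has multiplicity $\tau(t)\big(\sum_{ta_E\in\ZZ}m_E+o(1)\big)$. If (1) holds for a union $\Lambda$, it follows that $e_\infty=0$ and that $\Lambda$ contains the progression of each Rees divisor up to density zero. So $\mu$ is carried by the Rees divisors, and they determine $\vp$ by Lemma~\ref{face}(1). The numbers $a_E$ are bounded below by the Lelong number and above by the density of $\Lambda$. Then $b_E$ is bounded, and so is $A(E)$ by \eqref{boundA}. Lemma~\ref{finite} gives (2).

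Conversely, let a finite set $S$ determine $\vp$. We may assume $a_E>0$ for $E\in S$. Put $c=\max_{E\in S}A(E)/a_E$, and let $y\ge0$ in $\PP$ vanish at $v_E$ for all $E\in S$. For every integer $k\ge1$, the ideal $\JJ(t\vp-ky)$ has order at least $(t-c)a_E$ along each $E\in S$, hence along every $E$. So it lies in $\JJ((t-c)\vp)$. Proposition~\ref{increment} and Theorem~\ref{weyl} give
$$k\int y\,d\mu\le\limsup_{t\to\infty}\frac{N(t)-N(t-c)}{\tau(t)}<\infty .$$
Thus $\int y\,d\mu=0$. Using cutoff functions, we see that $\mu$ is carried by $S$. Then $e_\infty=0$, and the formula for the multiplicities gives (1).
\end{proof}

Finally, periodicity alone does not imply the conclusion of Theorem~\ref{main}(2).

\begin{example}\label{star}
Near $0\in\CC^2$, put $L_j=z_2-z_1/j$ and
$$\vp=\max\Big(3\log|z|,\ \sum_{j\ge1}2^{-j}\log\big(|L_j|+|z|^{2^j+1}\big)\Big).$$
Let $E_j$ be the divisor with weights $(1,2^j+1)$ in the coordinates $(z_1,L_j)$. A divisorial $v\in\VV$ has $v(L_j)>1$ for at most one $j$. For that $j$,
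$$\vp(v)=1+2^{-j}\big(\min(v(L_j),2^j+1)-1\big),$$
and $\vp(v)=1$ if there is no such $j$. So the Lelong number of $\vp$ is $1$, while $a_{E_j}=2$ for all $j$.

In \eqref{valuative} we may retract $v$ to the segment of monomial valuations joining $\ord_0$ to $\ord_{E_j}$. On this segment the numerator is concave and the denominator is affine. Hence
$$\la(f)=\min\Big(2+\ord_0f,\ \min_j\tfrac12\big(2^j+2+\ord_{E_j}f\big)\Big).$$
In particular $\la(z_1^k)=(k+4)/2$, and $\Jump(\vp)_0=\{2,\frac52,3,\dots\}$ is discrete and periodic.

However, any nonzero ideal has the same order along $E_j$ as at the origin for all but finitely many $j$. A graded system with $\ord_{E_j}\mfa_\bullet=2$ for all $j$ would therefore have $\ord_0\mfa_\bullet\ge2$. So $\vp$ does not have the multiplier ideals of any Siu psh function.
\end{example}

\end{document}
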